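\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Ordering of shear, dielectric and thermal relaxation in the energy landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\pacs{64.70.Pf, 77.22.Gm}

\begin{abstract}
We prove for a large class of Gaussian energy landscapes that the shear stress relaxes at least as fast as the polarization, and the polarization at least as fast as the structural energy. The inequalities hold at every Laplace frequency. The proposed equality of dielectric and thermal relaxation is a limiting case, for which we give a necessary and sufficient condition. For Arrhenius rates, the ratio of the thermal to the dielectric time lies between 1 and $1+b^2$, where $b^2$ is the variance of the logarithmic jump rate caused by the local energy. Both limits are attained. In a globally connected landscape, the dynamic heat capacity follows in closed form from the dielectric spectrum, which also limits the shift between the two without any free parameter. The limit is compared to published shifts.
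\end{abstract}

\maketitle

\section{Introduction}

The flow process of an undercooled liquid can be timed with the shear modulus, the dielectric constant or the dynamic heat capacity. The three times grow together on cooling, but they are not the same. In two van der Waals liquids, Jakobsen et al.\ \cite{jakobsen} found the shear modulus fastest, the dielectric constant intermediate and the heat capacity slowest, with temperature-independent ratios. They pointed out that general theory does not account for these findings. The same order was later seen in hexanetriol and squalane \cite{roed}. The Gemant-DiMarzio-Bishop model gives the first of the two steps qualitatively \cite{niss}, but contains no heat capacity.

Buchenau, Zorn, Ohl and Wischnewski \cite{bzow} described the delay with respect to the shear by a spring model with two fit parameters. They argued from the mirror symmetry of the energy landscape that dielectric and thermal times coincide. A cluster model also gives identical spectra \cite{hentschel}. Buchenau's later Eshelby description \cite{eshelby,terminal} accommodates a slower heat capacity by attributing it to the irreversible jumps alone. Other recent work treats the ratios as probe-dependent prefactors \cite{bagchi}. To our knowledge, neither the sign of the thermal delay nor a limit to its size has been proved from the landscape dynamics.

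This paper supplies both. We first formulate the three decays in one master equation. We then prove their order and determine when the equality of ref.\ \cite{bzow} holds. For Arrhenius rates, the result for the Maxwell time and the mean dielectric and thermal times is
\begin{equation}\label{main}
\tau_M\leq\tau_\epsilon\leq\tau_c\leq(1+b^2)\,\tau_\epsilon ,
\end{equation}
where $b$ measures the influence of the energy of a rearranging region on its own jump rate. A closed relation between the two spectra follows for the globally connected landscape. The last part compares with literature data.

\section{Theoretical basis}

Let $\Phi(t)$ be the normalized decay after a small step in shear strain, electric field or temperature. We describe it by
\begin{equation}\label{chi}
\chi(s)=1-s\int_0^\infty e^{-st}\Phi(t)\,dt .
\end{equation}
At $s=i\omega$, the dielectric function $\chi_\epsilon$ is $(\epsilon(\omega)-\epsilon_\infty)/(\epsilon(0)-\epsilon_\infty)$. The thermal function $\chi_c$ is the heat capacity normalized in the same way, and $\chi_G=1-G(\omega)/G_\infty$. At real $s>0$, a smaller $\chi$ means a slower decay. The mean time $\int\Phi\,dt$ is the limit of $(1-\chi)/s$ for $s\to0$; for the shear it is $\tau_M=\eta/G_\infty$. We also use the geometric mean $\tau^*$ of the relaxation times, which marks the center of gravity of the loss peak on a logarithmic frequency scale. It obeys
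\begin{equation}\label{logmean}
\ln\frac{\tau_c^*}{\tau_\epsilon^*}=\int_0^\infty(\chi_\epsilon-\chi_c)\frac{ds}{s}.
\end{equation}

Mirror symmetry alone does not relate $\chi_c$ to $\chi_\epsilon$. Suppose that a region jumps at a constant rate, each time taking a new equilibrium energy and turning its dipole by an angle $\theta$ in a random direction. This respects mirror symmetry and detailed balance, but $\tau_\epsilon/\tau_c=1/(1-\cos\theta)$ can be arbitrarily large. Additional rotations at fixed energy make it arbitrarily small. One needs a statement on how much of each quantity is lost in a jump, as noted for dipole and strain in ref.\ \cite{sheardiel}.

We therefore divide the sample into $N$ regions with equal static properties. The minima of a region have a Gaussian energy distribution \cite{heuer} with mean zero and variance $\sigma^2$. With $\beta=1/k_BT$, the reduced energies $x_i=E_i/\sigma+\beta\sigma$ are independent standard normal variables in equilibrium. The equilibrium dipoles are independent of each other and of the energies. The regions perform Markovian jumps of any number of types $a$, with finite mean rates that do not depend on dipoles or stresses. We make three assumptions.

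(i) A jump of type $a$ preserves the same fraction $\rho_a$ of all local properties, with $0\leq\rho_a<1$. The energies $E,E'$ of the two minima are jointly Gaussian with correlation coefficient $\rho_a$. The mean dipole and the mean local shear stress after the jump are $\rho_a$ times their values before it. This is the behavior of sums of many independent contributions, a fraction $1-\rho_a$ of which is replaced.

(ii) The rate to a neighboring minimum is proportional to $\exp[-\beta(E_s-E)]$, with a saddle energy $E_s(E,E')$ that is symmetric and convex. Convexity is automatic if the energy profile along the reaction path depends linearly on $E$ and $E'$, since the saddle is then a maximum of linear functions. Examples are a constant $E_s$ (trap model), $V+(E+E')/2$ (asymmetric double well), and the Metropolis, Glauber and Marcus rules.

(iii) Prefactors and saddle energies may differ from region to region. Those of region $i$ may also depend in an arbitrary way on its surroundings $\xi=(x_1,\dots,x_{i-1})$. This admits any static barrier distribution, as well as directed facilitation of any strength, as in the East model \cite{east}.

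The scheme extends the energy master equation \cite{dyre} and the landscape models of Diezemann and coworkers \cite{diezemann}, which attach a reorientation to each jump. The case $\rho=0$ is a globally connected landscape and $\rho\to1$ a locally connected one. The finite lifetime of the local potential proposed in ref.\ \cite{bzow} enters as one more jump type, with $\rho=0$ and a rate independent of the energy of the region.

The stresses of the regions are coupled elastically. We take uniform isotropic moduli, periodic boundaries and a fixed macroscopic strain, and use the elastic energy as the scalar product of stress fields. Restoring the force balance after a jump is then the orthogonal projection $\Gamma$ on the divergence-free fields. Let $P_i$ project on the shear stress inside region $i$, and let $u$ be the normalized uniform shear stress. One has $\Gamma u=u=\sum_iP_iu$ and $|P_iu|^2=1/N$.

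All three decays now have the form $\Phi(t)=\langle Ae^{-Lt}A\rangle$, where the brackets denote the equilibrium average over $X=(x_1,\dots,x_N)$ and
\begin{equation}\label{gen}
(Lf)(X)=\sum_{\rm jumps}W\,(f-\Theta f').
\end{equation}
Here $W$ is the jump rate, a prime denotes the value after the jump, and the sum includes the integral over the new energy. For the heat capacity \cite{nielsen}, $A=\sum_ix_i/\sqrt N$ and $\Theta=1$. For the dipole of region $i$, $A=1$, with $\Theta=\rho_a$ for its own jumps and $\Theta=1$ for all others; $\chi_\epsilon$ is the average over $i$. For the shear, $A=u$, $f(X)$ is a balanced stress field, and a jump of region $i$ has $\Theta=\Gamma(1-(1-\rho_a)P_i)\Gamma$.

By detailed balance, $L$ is symmetric and non-negative. Writing $[\,\cdots]$ for half the sum over all jumps, weighted with their equilibrium flux, one has
\begin{equation}\label{form}
D(f)\equiv\langle fLf\rangle=[f^2+f'^2-2f\Theta f'].
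\end{equation}
Completing the square gives, for $s>0$,
\begin{equation}\label{var}
\chi(s)=\min_f\left\{\langle(A-f)^2\rangle+D(f)/s\right\},
\end{equation}
with the unique minimizer $f=s(s+L)^{-1}A$.

Our first result is that (i) to (iii) imply
\begin{equation}\label{order}
\chi_c(s)\leq\chi_\epsilon(s)\leq\chi_G(s)\qquad\mbox{for all }s>0.
\end{equation}
This orders both the mean times and the centers of the loss peaks.

The right inequality is a dynamic version of the Voigt bound for composites \cite{hill}. For balanced fields, the factors $\Gamma$ can be omitted from eq.\ (\ref{form}). If we then admit unbalanced fields, the minimum in eq.\ (\ref{var}) can only decrease. But the unconstrained problem separates. The component of $f$ along $P_iu$ gives the dielectric problem of region $i$ with weight $1/N$, and all remaining components are best set to zero. Hence $\chi_\epsilon\leq\chi_G$.

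For the left inequality, we need the theorem of Brascamp and Lieb \cite{bl} in the following form. Let a probability density be a Gaussian with covariance matrix $C$, multiplied by $e^{-U}$ with convex $U$. Then every Lipschitz function $F$ obeys
\begin{equation}\label{bl}
{\rm Var}\,F\leq\overline{\nabla F\cdot C\,\nabla F},
\end{equation}
where the bar is the average with this density. For $U=0$, equality requires $F$ to be linear.

The idea is to integrate the dielectric solution over the energy and to use the result as a thermal trial function. Let $h_i$ be the dielectric minimizer for region $i$. By (iii), it depends only on $\xi$ and $x=x_i$. Being an average of products of factors $\rho_a$, it satisfies $0<h_i\leq1$. With $\partial=\partial/\partial x$, define $f_i(\xi,x)$ by
\begin{equation}\label{trial}
\partial f_i=h_i
\end{equation}
and by the condition that its average over $x$ vanishes for every $\xi$.

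Insert $\sum_if_i/\sqrt N$ into the thermal version of eq.\ (\ref{var}). The cross terms between $i$ and $j>i$ vanish on averaging over $x_j$. This is also true in $D$, because the jumps which change $f_i$ neither change $x_j$ nor depend on it. We are left with the diagonal terms, in which we drop the index $i$.

At fixed $\xi$, the function $x-f$ has mean zero. Eq.\ (\ref{bl}) with $U=0$ gives
\begin{equation}\label{stepa}
\langle(x-f)^2\rangle\leq\langle(1-h)^2\rangle .
\end{equation}
A jump in the surroundings has a rate independent of $x$. The same argument, applied to $f(\xi,x)-f(\xi',x)$, gives for these jumps
\begin{equation}\label{stepb}
[(f-f')^2]\leq[(h-h')^2].
\end{equation}

Finally, consider the jumps of type $a$ of the region itself, at fixed $\xi$. Their flux is proportional to the pair density of the minima times $\exp(-\beta E_s)$. In the variables $(x,x')$, this is a Gaussian with unit variances and covariance $\rho_a$, times $e^{-U}$ with $U$ convex by (ii). The flux is symmetric, so $F=f(x)-f(x')$ has mean zero. Since $\nabla F=(h,-h')$, eq.\ (\ref{bl}) yields
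\begin{equation}\label{stepc}
[(f-f')^2]\leq[h^2+h'^2-2\rho_ahh'].
\end{equation}
The right hand sides of eqs.\ (\ref{stepa}) to (\ref{stepc}) are exactly the terms of the dielectric functional at its minimum. Thus $\chi_c\leq\chi_\epsilon$, and eq.\ (\ref{order}) is proved.

The proof also decides when the two functions are equal. Let $k_a(\xi,x)$ be the total rate of the jumps of type $a$, and let $\kappa=\sum_a(1-\rho_a)k_a$ be the momentary decay rate of the dipole. Then $\chi_c=\chi_\epsilon$ holds at one $s>0$ if and only if, in every region,
\begin{equation}\label{equal}
\partial\kappa=0\quad\mbox{and}\quad\sum_{\rm jumps}W(x'-x)=-\kappa x .
\end{equation}
In that case the two decays are identical at all times.

To see this, note that equality in eq.\ (\ref{stepa}) forces $h=h(\xi)$ and $f=xh$. Let $L_\xi$ be the part of $L$ due to the surroundings. The dielectric equation $(s+L_\xi+\kappa)h=s$ shows that $\kappa$ does not depend on $x$. The trial function must also be the thermal minimizer. The functions of $x_1,\dots,x_i$ with zero average over $x_i$ form mutually orthogonal invariant subspaces of the thermal $L$, so $(s+L)xh=sx$ holds for each region separately. Subtracting $x$ times the dielectric equation gives the second condition. Conversely, under eq.\ (\ref{equal}) both decays equal $\langle\exp(-\int_0^t\kappa\,dt')\rangle$, averaged over the regions.

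The equality of ref.\ \cite{bzow} therefore tolerates any amount of stretching imposed by the surroundings. It fails at every $s>0$ as soon as the energy of a region influences its own decay rate.

We next determine how far it can fail. Take Arrhenius rates with a linear saddle energy $E_s=V+\alpha(E+E')/2$. The flux is then a Gaussian centered at $x=x'=b$, with
\begin{equation}\label{b}
b=\beta\sigma\left(1-\alpha\frac{1+\rho}{2}\right).
\end{equation}
The escape rate is proportional to $k(x)=\exp(bx-b^2/2)$, so $b^2$ is the variance of its logarithm. We admit any mixture of jump types with a common $b$ and mean rates $\nu_a$, and begin with an isolated region. Define
\begin{equation}\label{ln}
L_n\varphi=k(x)\sum_a\nu_a\left(\varphi(x)-\rho_a^n\,\overline{\varphi(x')}\right),
\end{equation}
where $x'=b+\rho_a(x-b)+z\sqrt{1-\rho_a^2}$ and the bar averages over a standard normal $z$. $L_0$ governs the energy and $L_1$ the dipole.

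We commute these operators with the derivative, a technique known from diffusion processes \cite{joulin}. Eq.\ (\ref{ln}) gives $\partial L_n=L_{n+1}\partial+bL_n$. With $R_n=s(s+L_n)^{-1}$, differentiation of $(s+L_n)R_n\varphi=s\varphi$ leads to
\begin{equation}\label{comm}
\partial R_n\varphi=R_{n+1}\left(\partial\varphi-b(1-R_n)\varphi\right).
\end{equation}
The derivative exists and is square integrable for the functions used below. Indeed, on the clock $\int k\,dt$ the jumps occur at a constant rate and the path depends linearly on its starting point, with a slope of at most one. Differentiating the path average then bounds $|\partial R_n\varphi|$ by the mean of $|\partial\varphi|+|b|(1+st)|\varphi|$ at the end of a path whose duration has the density $se^{-st}$.

Put $h=R_11$ and $p=1-h$, so that $\langle h\rangle=1-\chi_\epsilon$. Eq.\ (\ref{comm}) gives $\partial h=-bR_2p$. Using it twice more, together with $\langle x\varphi\rangle=\langle\partial\varphi\rangle$ and the symmetry of $R_n$, we find
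\begin{align}
1-\chi_c&=\langle\partial R_0x\rangle=\langle h\rangle-b\langle h(1-R_0)x\rangle\nonumber\\
&=\langle h\rangle-b\langle\partial(1-R_0)h\rangle\nonumber\\
&=\langle h\rangle-b\langle p\,\partial h\rangle-b^2\langle h(1-R_0)h\rangle .
\end{align}
The exact difference is therefore
\begin{equation}\label{diff}
\chi_\epsilon-\chi_c=b^2\langle pR_2p\rangle-b^2\langle h(1-R_0)h\rangle .
\end{equation}
The last average is non-negative. The kernels satisfy $0\leq R_2\leq R_1$ element by element, because each jump carries the weight $\rho_a^2$ instead of $\rho_a$. Since $0\leq p\leq1$, we obtain
\begin{equation}\label{upper}
0\leq\chi_\epsilon-\chi_c\leq b^2(1-\chi_\epsilon).
\end{equation}

This bound survives the interaction. Let the surroundings multiply the rates by $q(\xi)\geq0$, and let the local potential be renewed at a rate $\gamma(\xi)\geq0$. For a given history of $\xi$, a thermal or dielectric mode with the rate $\lambda$ in the isolated region decays as $\exp(-\int(\lambda q+\gamma)dt)$. With $B=s+L_\xi+\gamma$, it contributes to $1-\chi$ the amount
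\begin{equation}
s\langle(B+\lambda q)^{-1}1\rangle=\int\frac{\mu(dy)}{1+\lambda y}.
\end{equation}
The right hand side is the spectral decomposition of $B^{-1/2}qB^{-1/2}$, so $\mu$ is a positive measure on $y\geq0$ which does not depend on $\lambda$. Summing over the modes, $1-\chi(s)$ is the $\mu$-integral of the isolated function $1-\chi(1/y)$, with the same $\mu$ for energy and dipole. Hence eq.\ (\ref{upper}) holds for each region, and so for the sample. Dividing eqs.\ (\ref{order}) and (\ref{upper}) by $s$ and letting $s\to0$ proves eq.\ (\ref{main}).

For the isolated region, the ratio of the mean times can be enclosed much more narrowly. The Hermite polynomials $He_j(x-b)$ are eigenfunctions of $k^{-1}L_n$ with the eigenvalues $\lambda_{j+n}$, where $\lambda_j=\sum_a\nu_a(1-\rho_a^j)$. They obey $\langle k\,He_jHe_l\rangle=j!\,\delta_{jl}$. Their generating function gives $1/k=\sum_j(-b)^jHe_j/j!$ and $x/k=\sum_j(-b)^jHe_{j+1}/j!$. Inserting these into $\tau=\langle AL^{-1}A\rangle$, one gets
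\begin{equation}
\tau_\epsilon=\sum_{j=0}^\infty\frac{b^{2j}}{j!\,\lambda_{j+1}},\qquad
\tau_c=\sum_{j=0}^\infty\frac{(j+1)\,b^{2j}}{j!\,\lambda_{j+1}} .
\end{equation}
Up to a common factor, these are averages over a Poisson distribution with mean $b^2$. The sequence $1/\lambda_j$ does not increase and $j/\lambda_j$ does not decrease. Chebyshev's sum inequality, applied to the first with $j$ and to the second with $1/j$, gives
\begin{equation}\label{window}
\frac{b^2}{1-e^{-b^2}}\leq\frac{\tau_c}{\tau_\epsilon}\leq1+b^2 .
\end{equation}
The lower limit is reached for $\rho\to1$ and the upper one for $\rho=0$, so the constant in eq.\ (\ref{main}) cannot be improved. The two limits never differ by more than 30\%. Thus the ratio is nearly independent of the connectivity.

The globally connected case can be solved at all frequencies. Here we can even admit an escape rate $k=k_0e^{bx}$ with a random factor $k_0$, independent of $x$ in equilibrium and renewed in every jump. The new state is independent of the old one, so the thermal form is $D(f)=\min_c\langle k(f-c)^2\rangle$. With $p=k/(k+s)$, eq.\ (\ref{var}) gives $\chi_\epsilon=\langle p\rangle$ and
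\begin{equation}
\chi_c=\min_c\langle p(x-c)^2\rangle=\langle px^2\rangle-\langle px\rangle^2/\langle p\rangle .
\end{equation}
Now $p$ depends on $x$ only through $bx-\ln s$. Denoting $d/d\ln s$ by a dot, partial integration gives $\langle px\rangle=-b\dot\chi_\epsilon$ and $\langle px^2\rangle=\chi_\epsilon+b^2\ddot\chi_\epsilon$. After continuation to $s=i\omega$,
\begin{equation}\label{closed}
\chi_c=\chi_\epsilon\left(1+b^2\,\frac{d^2\ln\chi_\epsilon}{d(\ln\omega)^2}\right).
\end{equation}
The distribution of $k_0$ has dropped out. The complex heat capacity follows from the dielectric spectrum and the single number $b$.

In this case the dielectric relaxation times are the values of $1/k$. The variance of their logarithm is $w^2=b^2+{\rm Var}\ln k_0\geq b^2$. Since $\dot\chi_\epsilon$ vanishes at both ends of the $\ln s$ axis, eq.\ (\ref{logmean}) becomes
\begin{equation}\label{free}
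0\leq\ln\frac{\tau_c^*}{\tau_\epsilon^*}=b^2I\leq w^2I,\qquad
I=\int_0^\infty\frac{\dot\chi_\epsilon^2}{\chi_\epsilon}\frac{ds}{s}.
\end{equation}
Both $w$ and $I$ are properties of the dielectric spectrum alone. The upper limit is attained when $k_0$ is constant.

It remains to examine two idealizations. The first is the Markov assumption for the energy, which neglects the memory of previously visited minima. For saddle energies independent of the energies of the minima ($b=\beta\sigma$), it can be removed from the bounds on $\tau_c/\tau_\epsilon$. Let a region move back and forth in a fixed finite network of any topology, until it leaves over one of the saddles into a fresh independent network. Let the minima $j,l$ have the correlation coefficient $K_{jl}\in[0,1]$, both in their Gaussian energies and in their dipoles.

Let $Y$ be the Kirchhoff matrix of the conductances $\exp(-\beta E_s)$, with the exits included on its diagonal. Its inverse has non-negative elements. Put $m_j=\exp(-\beta E_j)$, and let $A_j$ be $x_j$ or a normalized dipole component. Since the landscape average of $m_jA_j$ vanishes, $f=Y^{-1}mA$ has mean zero on entry into a fresh network and solves $Lf=A$. The mean time is thus proportional to the landscape average of $\sum_{jl}(Y^{-1})_{jl}m_jA_jm_lA_l$. The weight $m_jm_l$ has an average proportional to $\exp(b^2K_{jl})$ and shifts the means of $x_j$ and $x_l$ to $-bK_{jl}$. Consequently
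\begin{equation}\label{back}
\frac{\tau_c}{\tau_\epsilon}=1+b^2\,
\frac{\sum_{jl}(Y^{-1})_{jl}\,e^{b^2K_{jl}}K_{jl}^2}{\sum_{jl}(Y^{-1})_{jl}\,e^{b^2K_{jl}}K_{jl}},
\end{equation}
which again lies between 1 and $1+b^2$, with all back-jumps included.

The second idealization is the directed interaction in (iii). The proof of $\chi_\epsilon\leq\chi_G$ did not use it. For the thermal bounds, suppose that an additional mutual interaction multiplies the rate of each jump and of its reverse by a common factor between 1 and $Q$. By eqs.\ (\ref{form}) and (\ref{var}), it shortens each mean time by a factor between 1 and $Q$, so that $1/Q\leq\tau_c/\tau_\epsilon\leq Q(1+b^2)$. Some restriction is necessary for eq.\ (\ref{order}). Two regions renewed at the rates $e^{x_2}$ and $e^{-x_1}$ have equal initial slopes of $\Phi_c$ and $\Phi_\epsilon$, but the second derivatives are $e^2-e$ and $e^2$. Their order is reversed at short times.

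\section{Dielectric and thermal relaxation times in DC704, 5PPE and glycerol}

The order in eq.\ (\ref{main}) is the one observed in the pump oils DC704 and 5PPE \cite{jakobsen} and in the two liquids of ref.\ \cite{roed}. The upper bound contains neither the barrier $V$ nor the facilitation factor $q$. However many decades of slowing down these produce, they cannot decouple the thermal from the dielectric time.

For the size of the shift, we use eq.\ (\ref{free}) and estimate $w$ and $I$ from a Cole-Davidson function $\chi_\epsilon=(1+s\tau_0)^{-\delta}$. Its relaxation times follow a beta distribution, and one finds
\begin{equation}
I=\frac{\delta}{1+\delta},\qquad w^2=\psi'(\delta)-\frac{\pi^2}{6},
\end{equation}
where $\psi'$ is the trigamma function.

The two oils have high-frequency exponents close to $1/2$ \cite{sqrt}. This gives $w^2I=\pi^2/9$, so the heat capacity should lag by between zero and 0.48 decades. The observed lag is about half a decade in both \cite{jakobsen,terminal}. They lie at the upper limit, where the local energy accounts for the whole spread of the rates. For glycerol, $\delta\approx0.6$ \cite{davidson} gives a limit of 0.32 decades, and the reported lag is about 0.2 decades \cite{jakobsen}. The near equality in salol \cite{bzow} corresponds to the lower end of the interval.

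These numbers are estimates rather than a precision test. The published shifts refer to peak maxima and not to centers of gravity. Moreover, the sharp cutoff of the Cole-Davidson distribution cannot be exact for $b\neq0$. A stricter test would fit eq.\ (\ref{closed}) to both complex spectra, measured in the same cryostat.

A dielectric decay slower than the thermal one shows that one of the assumptions fails. This is expected in the monoalcohols, whose dipole outlives the structural rearrangement, contrary to (i). A reversed order has also been reported for propylene glycol \cite{ngai}, though such comparisons are sensitive to the temperature calibration \cite{jakobsen}.

\section{Summary}

In Gaussian landscapes with convex saddle energies, a common memory loss per jump and directed interactions, shear, dielectric and thermal relaxation are ordered at every Laplace frequency. Dielectric and thermal decay coincide exactly under condition (\ref{equal}). For Arrhenius rates, their mean times differ at most by the sharp factor $1+b^2$.

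In the globally connected landscape, the dielectric spectrum determines the dynamic heat capacity up to one number and limits its delay. The shifts reported for DC704, 5PPE and glycerol are compatible with this limit, within the accuracy of the estimate.

\end{document}
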